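# Exponential growth of the repulsion is the threshold for stable flat-top multipoles and vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repulsive cubic nonlinearity that is constant in a core and grows outside it supports flat-top bright solitons. Their stability has so far been judged numerically. Here it is determined analytically, for a general class of profiles $g(r)$, in terms of the single number $\beta=\lim_{r\to\infty}g'/g$. At large chemical potential, one-dimensional (1D) flat-top multipoles with any number of nodes, and the two-dimensional (2D) unit vortex, are spectrally stable **if and only if $\beta>0$**. For $\beta=0$, which includes all power laws, the instability extends along the soliton families, apart from a bounded discrete set of chemical potentials. Thus the stability intervals reported for power laws do not exist in an unbounded medium, while an arbitrarily slow exponential factor stabilizes multipoles of every order.

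## I. Introduction

Bright solitons are usually held together by attraction or by a linear potential. Borovkova, Kartashov, Malomed and Torner showed that pure repulsion suffices if its strength grows fast enough with the distance from the center [1,2]. For anti-Gaussian and power-law profiles they computed fundamental solitons, multipoles with $k$ nodes and vortices of charge $m$. Existence theory for equations of this type is older; see Ref. [3].

Flat-top solitons arise when the repulsion is constant in a core [4,5]. Zeng and Zeng [5] proposed the profile
$$g=g_0+(r-r_0)_+^\alpha .\tag{1}$$
At $\alpha=12$ they found numerically that states with $k\le2$ or $m\le1$ are stable for chemical potentials up to $30$, and that higher states have alternating stable and unstable domains. For $g=1+r^\alpha$, Ref. [2] had detected a weak instability of the unit vortex at small $\alpha$, but regarded the whole family as stable at $\alpha\sim8$. We know of no published proof for these excited states.

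Several ideas used below come from other settings. A dark soliton is anti-damped when its sound can escape [6]. Negative-energy eigenvalues embedded in a continuum generically become unstable [7,8]. Shooting functions and energy signatures were applied to trapped vortices in Ref. [9], and chains of dark solitons in harmonic traps were described in Ref. [10]. Embedded eigenvalues were excluded for 1D ground states and for co-rotational perturbations of a homogeneous vortex in Ref. [11]. Positivity identities for the homogeneous vortex are due to Ref. [12].

In this paper we show that stability is decided by the far tail of $g$. The speed of sound is asymptotically constant there, so sound can escape unless the tail reflects it. Exponential growth reflects long waves, and slower growth does not. The proofs need no assumption on a Fermi golden rule coefficient. Section II introduces the solutions and the spectral tools. Sections III A and III B contain the 1D and 2D theorems, and Sec. IV discusses their scope.

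## II. Theoretical model and linear stability analysis

### A. Theoretical model and corresponding solutions

We study
$$i\psi_t=-\tfrac12\Delta\psi+g(r)|\psi|^2\psi,\qquad r=|x|,\quad x\in\mathbb R^d,\quad d=1,2,$$
under two assumptions.

- **(G1)** $g\in C^1$ is nondecreasing and $\int dx/g<\infty$. It equals $g_0>0$ in a core $r\le r_0$, with $r_0>0$. On $[r_0,r_0+1]$, $g\ge g_0+c(r-r_0)^\alpha$ for some $c,\alpha>0$.
- **(G2)** For large $r$, $g\in C^3$ and the first two derivatives of $p=g'/g$ are integrable.

Hence $p$ is bounded and has a limit $\beta\ge0$. Examples are $g_0+(r-r_0)_+^\alpha\exp(br^s)$ with $\alpha>d$, $b\ge0$ and $0<s\le1$. Here $\beta=b$ if $s=1$, and $\beta=0$ otherwise. Profile (1) is the case $b=0$.

Solitons are finite-energy solutions $\phi(x)e^{-i\mu t}$ or $\phi(r)e^{im\theta-i\mu t}$, with $\phi$ real and $\mu>0$. In 2D we take $\phi>0$, and integrals use $r\,dr$. Put
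$$V=g\phi^2,\qquad N=\int\phi^2,\qquad L_-=-\tfrac12\Delta_r+\frac{m^2}{2r^2}+V-\mu,\qquad L_+=L_-+2V,$$
with $\Delta_r=\partial_x^2$ and $m=0$ in 1D. The stationary equation is $L_-\phi=0$.

Call a positive Dirichlet solution on an interval or half-line, or a positive 2D profile, a *lobe*. On an unbounded domain a lobe exists for every $\mu>0$, by minimizing the action. Indeed, the energy space embeds compactly in $L^2$ because $1/g$ is integrable, and the infimum is negative because the spectrum of $-\Delta$ starts at zero.

Lobes are unique [13]. For two of them, both operators $L_-$ are nonnegative; testing each with the other lobe and adding gives $\int g(\phi_1^2-\phi_2^2)^2\le0$. By uniqueness and comparison, a lobe depends continuously on its domain, and decreases when the domain shrinks or $g$ increases. The maximum principle gives $\phi^2\le\mu/g_0$.

For large $\mu$ we use *healing units*, in which $\mu=g_0=1$ and the core radius is $R=r_0\sqrt\mu$. Let $\rho$ be the vortex profile for $g\equiv\mu=1$. It is unique and increases from $0$ to $1$ with $\rho'>0$ [14]. Constants $c,C>0$ may depend on $g$, $k$ and $m$.

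**Lemma 1.** *Let $\phi$ have $k$ nodes $x_1<\dots<x_k$, or be a vortex profile.*

*(i) $V\le C\mu$, uniformly for $\mu$ bounded away from zero.*

*(ii) As $\mu\to\infty$, in healing units, the nodes separate and $V-\prod_j\tanh^2(x-x_j)\to0$ uniformly. For a vortex, $V-\rho^2\to0$ uniformly.*

*(iii) If $\beta=0$, then for each $\mu$ we have $V\to\mu$ at infinity, and $V'$ is integrable there with respect to $dr$.*

*Proof.* Since $p$ is bounded, $g$ varies by a bounded factor on balls of radius $\mu^{-1/2}$. The Keller–Osserman bound on these balls gives (i).

Rescale $\phi$ by $\sqrt{g/\mu}$ and lengths by $\sqrt\mu$ around a sequence of points. Suppose that $\mu\to\infty$, or that $\beta=0$ and the points tend to infinity. The rescaled coefficient tends to $1$ locally. Unless the points stay near a vortex center, a subsequence converges to a bounded solution of $F''=2(F^2-1)F$.

Periodic limits have infinitely many zeros. The zero limit would also force arbitrarily many zeros of $\phi$, by Sturm comparison. Only $\pm1$ and translates of $\pm\tanh$ remain. Near a vortex center, the same reasoning gives a positive limit tending to $1$, which is $\rho$. This proves (ii) and the first part of (iii).

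Finally, put $h=g^{-1/2}$ and $F=\sqrt{V/\mu}$. For large $r$,
$$F''+q_1F'+q_2F=2\mu(F^2-1)F,\qquad q_1=\frac{d-1}r-p,\quad q_2=\frac{\Delta h}h-\frac{m^2}{r^2}.$$
The bounded function $y=F'$ satisfies $y''+o(1)y'-(4\mu+o(1))y=-q_2'F$. The right side is integrable by (G2), and the Green function decays exponentially. Hence $y$ is integrable. ∎

If $\beta>0$, then (ii) and $\phi^2=V/g$ give, for large $\mu$ and in healing units,
$$|\phi(r')/\phi(r)|\le Ce^{-c(r'-r)/R}\qquad(r'\ge r).\tag{2}$$
This holds for $r\ge x_k+1$ in 1D and for $r\ge1$ in 2D.

A *flat-top multipole* is an even or odd solution with $k\ge1$ nodes whose $k+1$ humps lie inside the core. Its nodes have a common spacing $\delta$, and its humps lie at $x_j\pm\delta/2$ and have a common height $A$. Define
$$e_j=\phi'\,\mathbf 1_{\{|x-x_j|<\delta/2\}}\in H^1 .$$
Since $L_+\phi'=-g'\phi^3$ vanishes in the core,
$$\langle L_+e_j,e_l\rangle=0,\qquad \langle e_j,\phi\rangle=0.\tag{3}$$
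We write $\operatorname{ind}$ for the number of negative directions of a form. Sturm's theorem gives $\operatorname{ind}L_-=k$.

**Lemma 2.** *(i) For large $\mu$ there is exactly one flat-top $k$-node multipole, up to sign. In healing units, $\delta\ge R/k$ and $1-A^2\le Ce^{-cR}$.*

*(ii) For it, $L_+$ is invertible, $\operatorname{ind}L_+=k$, and $\langle L_+^{-1}\phi,\phi\rangle>0$. The same holds for the odd one-node solution (the dipole) at every $\mu>0$.*

*Proof.* (i) Use healing units. Let $s_{\rm in}(\delta)$ be the end slope of the lobe on a core interval of length $\delta$, or zero if there is no such lobe. It is strictly increasing where positive. The end slope $s_{\rm out}(\xi)>0$ of the lobe on $(\xi,\infty)$ is nonincreasing for $\xi\ge0$. Gluing lobes with alternating signs gives a flat-top multipole exactly when
$$s_{\rm in}(\delta)=s_{\rm out}(\xi),\qquad \xi=(k-1)\delta/2,\qquad \delta<2R/k .$$
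There is at most one root, and $s_{\rm in}<s_{\rm out}$ for small $\delta$.

Suppose that $s_{\rm in}\le s_{\rm out}$ at $\delta=2R/k$. In the core the equation is autonomous, its half-period increases with the end slope, and a lobe of length $\delta$ has height $1-O(e^{-c\delta})$. The outer lobe therefore has $\phi'(R)\ge0$ and $\phi(R)\ge1-Ce^{-cR}$.

For $0\le s\le1$, the nonnegative function $y(s)=1-\phi(R+s)$ satisfies $y''\le4y-c(s/R)^\alpha\phi^3$. This first shows that $y$ stays exponentially small. It then gives $y(1)\le Ce^{-cR}-cR^{-\alpha}<0$, a contradiction. So a root exists.

The outer lobe dominates the lobe on $(\xi,R)$. Hence $\delta\ge R-\xi\ge R/k$, which also bounds $1-A^2$.

(ii) Suppose that $L_+$, compressed to $\phi^\perp$, has index below $k$. Some nonzero combination $e$ of the $e_j$ is orthogonal to its negative spectral subspace. By (3), $L_+e$ is then a multiple of $\phi$. Since $e$ has compact support, this multiple is zero and $e\equiv0$, a contradiction.

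On the other hand, $L_+-L_->0$, so $L_+$ cannot be nonpositive on a space of dimension $k+1$. Thus $L_+$ and its compression are both nondegenerate of index $k$. This implies $\langle L_+^{-1}\phi,\phi\rangle>0$.

For the dipole, take $e_1=\phi'$ between the first critical points on either side of the node, and zero elsewhere. It is even, and $\langle L_+e_1,e_1\rangle=-\int g'\phi^3e_1\le0$. The same argument applies. ∎

Let $\beta=0$. A solution at $\mu_*$ with invertible $L_+$ continues analytically in $\mu$. To see this, write $\phi/\sqrt\mu=\eta=\eta_*+y$, so that
$$L_+y=(\mu-\mu_*)(1-g\eta^2)\eta-\mu_*g(3\eta_*y^2+y^3).$$
The inverse of $L_+$ is bounded on $hL^\infty$, because its kernel decays exponentially and $h'/h\to0$. The analytic implicit function theorem applies in that space. It preserves parity and the number of nodes, makes $V$ analytic in $L^\infty$, and gives $N'=2\langle L_+^{-1}\phi,\phi\rangle$.

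Let $I_k=(\mu_k,\infty)$ be the maximal interval to which the flat-top family continues with invertible $L_+$. On it, $\operatorname{ind}L_+=k$. Lemma 2 gives $I_1=(0,\infty)$. Vortex families are analytic on $(0,\infty)$, since $L_+>0$ for them.

### B. Linear stability analysis

Insert
$$\psi=e^{im\theta-i\mu t}\left[\phi+ae^{-in\theta-i\omega t}+\bar be^{in\theta+i\bar\omega t}\right],\qquad n\ge0,$$
omitting the angles in 1D. For $f=(u,v)=(a+b,a-b)$, linearization gives
$$\mathcal Lf=\omega\sigma f,\qquad \mathcal L=\begin{pmatrix}K+2V&-W\\-W&K\end{pmatrix},\qquad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{4}$$
Here $K=L_-+n^2/2r^2$ and $W=mn/r^2$, with $n=0$ in 1D. In 2D, regularity and Sobolev norms refer to $ae^{i(m-n)\theta}$ and $be^{i(m+n)\theta}$.

As in Ref. [5], a soliton is *spectrally stable* if all $L^2$ eigenvalues $\omega$ are real. Otherwise there is an exponentially growing mode, since eigenvalues come in conjugate pairs.

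Set $Q(f)=\langle\mathcal Lf,f\rangle$ and $S(f)=\langle\sigma f,f\rangle$. An eigenfunction has $Q=\omega S$, so
$$\omega\notin\mathbb R\quad\Longrightarrow\quad Q(f)=S(f)=0.\tag{5}$$
For fundamental solitons, $Q\ge0$ vanishes only on multiples of $(0,\phi)$. They are therefore stable for all $\mu$.

**The energy space.** Consider a multipole, or the sector $n=1$ of a vortex, in healing units. In 2D let $\mathcal E$ be the space with norm
$$\|f\|_*^2=\|f\|_{H^1(r<2)}^2+\int_{r>1}\Big(|u'|^2+|u|^2+\phi^2|(v/\phi)'|^2+\frac{|v|^2}{r^2}\Big).$$
In 1D, drop the last term and replace the radii $1,2$ by $x_k+1,x_k+2$. The space $H^1$ is dense in $\mathcal E$: cut off $f$ in 2D, and cut off $u$ and $(v/\phi)'$ in 1D. The form $Q$ extends continuously to $\mathcal E$.

For cutoffs with $\chi_1^2+\chi_2^2=1$,
$$Q(f)=Q(\chi_1f)+Q(\chi_2f)-\tfrac12\int(\chi_1'^2+\chi_2'^2)|f|^2.\tag{6}$$
Far from the nodes or the vortex center we have $V\ge3/4$ and $\langle L_-v,v\rangle=\frac12\int\phi^2|(v/\phi)'|^2$. In 2D we also have $2W|uv|\le|v|^2/4r^2+4m^2|u|^2/r^2$. Thus $Q$ is coercive on functions supported far away, and (6) gives
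$$\|f\|_*^2\le CQ(f)+C\|f\|^2_{L^2(r<L)}\tag{7}$$
for some $L$. This holds for each $\mu$ if $\beta=0$. In 2D it also holds uniformly for large $\mu$, for every $\beta$.

*For the rest of this section, $\beta=0$.* Put $\mathcal E_0=\mathcal E$ in 2D. In 1D put
$$\mathcal E_0=\{f\in\mathcal E:\langle u,\phi\rangle=0\}\big/\operatorname{span}(0,\phi).$$

**Lemma 3.** *If $Q$ is nondegenerate on $\mathcal E_0$ with index $j$, then (4) has nonzero $L^2$ eigenvalues of total algebraic multiplicity at least $j$.*

*Proof.* By (7), $(\mathcal E_0,Q)$ is a Pontryagin space. We use the theorem that a unitary operator on such a space has an invariant subspace of dimension $j$ [15].

The operator $\sigma\mathcal L$ is self-adjoint up to a bounded term. Hence $\mathcal L-i\tau\sigma:H^1\to H^{-1}$ is invertible for large real $|\tau|$. The operator $B=(\mathcal L-i\tau\sigma)^{-1}\mathcal L$ maps $\mathcal E$ boundedly into $H^1$, and
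$$Q(f,Bf)=Q(Bf)-i\tau S(Bf).$$
It follows that $2B-1$ preserves $Q$. Its inverse is obtained by changing the sign of $\tau$. In 1D, pairing with $(0,\phi)$ shows that $Bf$ satisfies the constraint, and $B(0,\phi)=0$. So $2B-1$ is unitary on $\mathcal E_0$.

If $Bf=0$ in $\mathcal E_0$, then $f$ is $Q$-orthogonal to $\mathcal E_0$, so $f=0$. The invariant subspace therefore lies in the range of $B$ and consists of $H^1$ functions. The identity $\sigma\mathcal L(B-1)=i\tau B$ shows that $B-1$ is invertible on it, and that $\sigma\mathcal L$ acts on it with nonzero eigenvalues. ∎

**Non-radiating frequencies.** Return to the original units. Write (4) as a first-order system $Y'=(\mathcal A+E(r))Y$ for $r^{(d-1)/2}f$ and its derivative, where $E\to0$ at infinity. In 1D we replace $v$ by $w=-v/\omega$, so that the equations read $L_-w=-u$ and $L_+u=-\omega^2w$.

The eigenvalues of $\mathcal A$ are $\pm\kappa$ and $\pm\tilde\kappa$, where
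$$\kappa^2=2\big(\mu+\sqrt{\mu^2+\omega^2}\big),\qquad \tilde\kappa^2=2\big(\mu-\sqrt{\mu^2+\omega^2}\big).$$
In the strip $\Sigma=\{|\operatorname{Im}\omega|<\mu\}$ we have $\operatorname{Re}\kappa>|\operatorname{Re}\tilde\kappa|$. Let $e$ and $\ell$ be right and left eigenvectors for $-\kappa$, with $\ell(e)=1$.

The vector $z=Y/\ell(Y)-e$ satisfies $z'=(\mathcal A+\kappa)z+O(\|E\|)$, and $e^{-s(\mathcal A+\kappa)}$ decays exponentially on $\ker\ell$. Variation of constants gives two facts, uniformly on compact subsets of $\Sigma$.

- **(D1)** Suppose that $\|E\|\le\varepsilon$ on an interval and $|z|\le\varepsilon$ at its right end, with $\varepsilon$ small. Then $\ell(Y)\ne0$ and $|z|\le C\varepsilon$ throughout the interval.
- **(D2)** Two such solutions, with perturbations $E_1,E_2$, satisfy $|z_1-z_2|\le C\sup\|E_1-E_2\|+Ce^{-cs}$ at distance $s$ from the right end.

On a half-line, contraction gives a unique solution $J$ with small $z$, up to normalization. It decays exponentially. Normalized by $\ell(J)=1$ at a large radius, it is holomorphic in $\omega$ and $\mu$.

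In 1D let $J_\pm$ be these solutions at $\pm\infty$, and put $D=J_+\wedge J_-$. In 2D put $D=J\wedge Y_1\wedge Y_2$, where $Y_1,Y_2$ span the solutions regular at the origin. Solving the Dirichlet problem on a small disc gives such a basis, holomorphic in $(\mu,\omega)$ and continuous in $V\in L^\infty$.

We call the zeros of $D$ in $\Sigma$ *non-radiating*. The order of a zero is the least order among the components of $D$. It does not depend on the evaluation point or the normalizations. Let $\nu(\mu)$ be the number of these zeros, counted with order.

**Lemma 4.** *(i) A real eigenvalue $\omega\ne0$ of algebraic multiplicity $j$ is a zero of $D$ of order at least $j$.*

*(ii) Every zero satisfies $|\operatorname{Im}\omega|\le\mu/\sqrt3$ and $|\omega|\le C\mu$, uniformly for $\mu$ bounded away from zero.*

*(iii) Along an analytic family, $\nu$ is constant outside a discrete set.*

*Proof.* (i) For real $\omega\ne0$ and large $r$, the matrix $\mathcal A+E(r)$ has two real and two purely imaginary simple eigenvalues. Also $E'$ is integrable by Lemma 1. Levinson's theorem [16] gives a basis consisting of $J$, a growing solution, and two bounded solutions whose combinations do not decay. So the only solutions square integrable near infinity are multiples of $J$.

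The eigenvalue, say $\omega_0$, thus has a single Jordan chain $f_0,\dots,f_{j-1}$. The sum $f(\omega)=\sum_l(\omega-\omega_0)^lf_l$ solves (4) up to $O((\omega-\omega_0)^j)$. The $\omega$-derivatives of $J$ decay exponentially, by Cauchy's estimates. By induction on the order, $f(\omega)$ agrees to this accuracy with a nonzero multiple of $J$ at each infinite end, and with a regular solution at the origin. This proves (i).

(ii) A nonreal zero is an eigenvalue, so $Q(f)=0$. Dropping the kinetic energy gives $\int V(3|u|^2+|v|^2)\le\mu\|f\|^2$. The imaginary part of $\langle\sigma\mathcal Lf,f\rangle=\omega\|f\|^2$ then yields
$$|\operatorname{Im}\omega|\,\|f\|^2\le2\int V|uv|\le\frac{\mu}{\sqrt3}\|f\|^2 .$$

Suppose there were zeros with $|\omega|/\mu\to\infty$. Measure lengths in units of $|\omega|^{-1/2}$. Then $V$ and $\mu$ tend to zero uniformly, $\omega\to\pm1$, and the limiting equations for $a$ and $b$ decouple. By (D2), $J$ converges up to normalization to a solution with one nonzero component. That component is $e^{-\sqrt2x}$ in 1D and a Macdonald function in 2D. The former does not decay at $-\infty$ and the latter is singular at the origin, a contradiction.

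(iii) Fix $\mu_*$ and a component $D_1$ of $D$ that is not identically zero in $\omega$. Choose a contour in $\Sigma$ that surrounds the set in (ii) and avoids the zeros of $D_1$. For $\mu$ near $\mu_*$, Weierstrass preparation writes $D_1$ inside the contour as a nonvanishing factor times a monic polynomial with coefficients analytic in $\mu$.

Let $T(\mu)$ be its companion matrix. Then $\nu$ is the corank of the block row $(D_2(\mu,T),D_3(\mu,T),\dots)$. An analytic matrix has constant rank outside a discrete set. These generic values agree on overlapping intervals of $\mu$. ∎

## III. Results

### A. 1D flat-top multipole solitons

**Theorem 1.** *Assume (G1) and (G2) with $d=1$, and fix any $k\ge1$.*

*(a) If $\beta>0$, the flat-top $k$-node multipole is spectrally stable for all sufficiently large $\mu$.*

*(b) If $\beta=0$, it is unstable for all sufficiently large $\mu$. Moreover, its family is unstable throughout $I_k$, except possibly on a bounded set with no accumulation point in $I_k$.*

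*Proof of (a).* We work in healing units and construct a positive definite combination of $L_+$ and $L_-^{-1}$.

*Step 1: a bound on $L_-^{-1}$.* For $u\perp\phi$ put $P(x)=\int_x^\infty\phi u=-\int_{-\infty}^x\phi u$. Solve $L_-v=u$ with
$$\phi v'-\phi'v=2P,\qquad v(x_k+1)=0 .$$
Away from the nodes, $(v/\phi)'=2P/\phi^2$. On $x>x_k+1$, the function $v$ is obtained from $u$ by two integrations whose kernels are bounded by $Ce^{-c|x-y|/R}$, by (2). Its $L^2$ norm there is at most $CR^2\|u\|$.

Everywhere $|P|\le\|\phi\|\|u\|\le C\sqrt R\|u\|$. In the core, $|\phi|$ is bounded below at distance at least $1$ from the nodes. Crossing a node changes the bound on $(v,v')$ by a bounded factor. Hence $|v|\le CR^{3/2}\|u\|$ on $[x_1-1,x_k+1]$. The left tail is treated like the right one, with an added multiple of $\phi$. Altogether $\|v\|\le CR^2\|u\|$.

So $M(u_1,u_2)=\langle L_-^{-1}u_1,u_2\rangle$ is a Hermitian form on $\phi^\perp$ of norm at most $CR^2$. Since $M(u)=\langle L_-v,v\rangle$, we have $\operatorname{ind}M\le k$.

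*Step 2: $M$ is negative on $\mathcal T=\operatorname{span}\{e_j\}$.* For $u=e_j$ we have $2P=A^2-\phi^2$ on the support of $e_j$, and $P=0$ elsewhere. On the support of another $e_l$, therefore, $v$ is a multiple of $\phi$. By (3), $M(e_j,e_l)=0$ for $l\ne j$.

On the support of $e_j$ we may subtract a multiple of $\phi$ so that $v$ is even about $x_j$. Then $v(x_j)=-A^2/\phi'(x_j)$. Choose the sign with $\phi'(x_j)>0$. The first integral
$$\phi'^2=(A^2-\phi^2)(2-A^2-\phi^2)$$
shows that $\int|P|$ is bounded, so $v$ is uniformly bounded on this support. It also shows that $e_j(x_j+\cdot)\to\operatorname{sech}^2$ in $L^1$ and $L^2$.

Locally $v\to-1$, because $(-\frac12\partial_x^2-\operatorname{sech}^2)(-1)=\operatorname{sech}^2$. Thus $M(e_j)\to-2$, and $M\le-c\|\cdot\|^2$ on $\mathcal T$.

*Step 3: a definite combination.* The operator $-\frac12\partial_x^2+2-3\operatorname{sech}^2x$ has kernel spanned by $\operatorname{sech}^2x$, and the rest of its spectrum lies in $[3/2,\infty)$. Lemma 1(ii) and localization around the separated nodes give $\langle L_+u,u\rangle\ge c\|u\|_{H^1}^2$ for $u\perp\mathcal T$.

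Moreover, $L_+e_j$ consists of two point masses at the humps, of size $O(1-A^2)=O(e^{-cR})$. Decompose $u\in\phi^\perp$ as $u_0+u_1$, with $u_0\in\mathcal T$ and $u_1\perp\mathcal T$. By (3), both parts are orthogonal to $\phi$, and
$$\langle L_+u,u\rangle\ge c\|u_1\|^2-Ce^{-cR}\|u_0\|^2,\qquad -M(u)\ge c\|u_0\|^2-CR^4\|u_1\|^2 .$$
With $t=R^{-5}$ and $R$ large, we obtain
$$L_+-tM>0\quad\text{on }\phi^\perp.\tag{8}$$

*Step 4: conclusion.* An eigenfunction with $\omega\ne0$ has $0\ne u\perp\phi$, and $L_+u=\omega^2Mu$ as forms on $\phi^\perp$. By (8), $(\omega^2-t)M(u)>0$, so $\omega^2$ is real.

Suppose that $\omega^2=-s<0$. The form $L_++sM$ is negative on $\mathcal T$ and has $u$ in its kernel. It is therefore nonpositive on the $(k+1)$-dimensional space $\mathcal T\oplus\operatorname{span}u$. Subtracting (8) shows that $M<0$ on this space, contrary to Step 1. Hence $\omega$ is real. ∎

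*Proof of (b).* We show that stability requires more non-radiating frequencies than exist.

*Step 1: stability requires $\nu\ge2k-1$.* A solution of $L_-v=0$ with finite energy norm is a multiple of $\phi$, since $\int\phi^{-2}=\infty$ at both ends. Hence $Q$ is nondegenerate on $\mathcal E_0$ whenever $N'\ne0$. Its index is at least $(k-1)+k$, since the constraint removes at most one negative direction of $L_+$.

By Lemma 2, $N'>0$ for large $\mu$. Its zeros in $I_k$ therefore form a bounded discrete set. Outside this set, Lemmas 3 and 4(i) show that stability implies $\nu\ge2k-1$.

*Step 2: one dark soliton.* In healing units, take $V=\tanh^2x$. Direct substitution shows that $J_+$ is given by
$$w=e^{-\kappa x}\Big(\frac\kappa2+\tanh x\Big),\qquad u=e^{-\kappa x}\Big(\frac{\kappa^3}4+\frac{\kappa^2}2\tanh x-\frac\kappa2\operatorname{sech}^2x\Big).$$
The ratio of its amplitudes at $-\infty$ and $+\infty$ is
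$$\mathsf t(\omega)=\frac{\kappa-2}{\kappa+2}.$$
In $\Sigma$ this function has a double zero at $\omega=0$ and no other zero. With $w_-(x)=w_+(-x)$, the Wronskian at the node is
$$w_+w_-'-w_+'w_-=\kappa\sqrt{1+\omega^2}\ne0.\tag{9}$$

*Step 3: $\nu\le2k-2$ for large $\mu$.* Fix a rectangle $\Omega$, with closure in $\Sigma$, that contains the set of Lemma 4(ii). Follow the winding number of $\omega\mapsto\ell(J_+(x,\omega))$ around $\partial\Omega$ as $x$ decreases. Choose a large constant $L$, and then let $\mu\to\infty$.

At $x_k+L$ the winding number is zero, because $\ell(J_+)\ne0$ on $\overline\Omega$ by (D1).

Suppose that $z$ is small on the gap to the right of a node $x_j$, for $\omega\in\partial\Omega$. By Lemma 1(ii) and (D2), the normalized solution converges on $[x_j-L,x_j+L]$ to the solution of Step 2. Since $\mathsf t\ne0$ on $\partial\Omega$, $z$ is again small at $x_j-L$. The ratio of the values of $\ell(J_+)$ at $x_j-L$ and $x_j+L$ equals $\mathsf t\,e^{2\kappa L}$, up to a small relative error.

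The winding number thus increases by two across the node. By (D1), $z$ stays small and the winding number stays constant across the next gap. At $x_1+L$ it equals $2k-2$.

The corresponding winding number for $J_-$ at $x_1-L$ is zero. Let $F(\omega)$ be the Wronskian of $w_+$ and $w_-$ at $x_1$. Divided by these two amplitudes, $F$ converges on $\partial\Omega$ to (9) times a factor with no zero in $\overline\Omega$. So $F$ has exactly $2k-2$ zeros in $\Omega$. Since $F$ is a component of $D$, we get $\nu\le2k-2$.

*Step 4: continuation.* By Lemma 4(iii), $\nu\le2k-2$ on all of $I_k$, outside a bounded discrete set. Step 1 completes the proof. ∎

### B. 2D flat-top vortices

**Theorem 2.** *Assume (G1) and (G2) with $d=2$.*

*(a) If $\beta>0$, the vortex with $m=1$ is spectrally stable, in all azimuthal sectors, for all sufficiently large $\mu$.*

*(b) If $\beta=0$, every vortex with $m\ge1$ is unstable in the sector $n=1$ for all $\mu>0$, except possibly on a bounded set with no positive accumulation point.*

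Unless stated otherwise, $n=1$ and we use healing units. Differentiating the stationary equation gives
$$\mathcal L\,(\phi',\,m\phi/r)=(-g'\phi^3,\,0).\tag{10}$$
For the limiting problem $V=\rho^2$, the pair $(U_1,U_2)=(\rho',m\rho/r)$ is thus a positive solution at $\omega=0$.

Let $Q^\infty$ be the limiting form, and let $Q^\infty_L$ be its energy integral over $r<L$. Integration by parts gives the identity of Ref. [12] with a boundary term:
$$\begin{aligned}Q^\infty_L(f)={}&\frac L2\Big[\frac{U_1'}{U_1}|u|^2+\frac{U_2'}{U_2}|v|^2\Big]_{r=L}\\&+\int_{r<L}\Big[\frac{U_1^2}2\Big|\Big(\frac u{U_1}\Big)'\Big|^2+\frac{U_2^2}2\Big|\Big(\frac v{U_2}\Big)'\Big|^2+WU_1U_2\Big|\frac u{U_1}-\frac v{U_2}\Big|^2\Big].\end{aligned}\tag{11}$$

**Lemma 5.** *For any $\beta$ and $m\ge1$, and for large $\mu$, we have $Q(f)\ge c\|f\|_*^2$ whenever $u(1)=0$.*

*Proof.* Otherwise there is a sequence with $\mu\to\infty$, $\|f_j\|_*=1$, $u_j(1)=0$ and $\limsup Q(f_j)\le0$. By (7), a subsequence converges locally to some $f\ne0$, weakly in $H^1$ and strongly in $L^2$.

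In (6), take $\chi_1=1$ for $r\le L$ and $\chi_1=0$ for $r\ge L^2$, with $|\chi_{1,2}'|\le C/(r\log L)$. For large $L$ we have $Q(\chi_2f_j)\ge0$. Hence $Q^\infty(\chi_1f)\le C/\log^2L$.

Letting $L\to\infty$ and using (11), we find that $f$ is a multiple of $(U_1,U_2)$. As $u(1)=0$, it vanishes, a contradiction. ∎

*Proof of Theorem 2(a).* We first record two estimates.

In the core, $y=1-\phi$ satisfies $-\frac12\Delta y+\phi(1+\phi)y=\phi/2r^2$. Comparison with $C(r^{-2}+e^{r-R})$, followed by interpolation, gives
$$|\phi'|+|\phi''|\le Cr^{-2}\qquad(1\le r\le R/2).\tag{12}$$

Next, $\|v\|\le CR\|f\|_*$. This is immediate on $r\le2R$. Beyond that, integrate $(v/\phi)'$ from a point $r_1\in(R,2R)$ with $|v(r_1)|\le C\|f\|_*$, which exists by the mean value theorem. By (2), the kernel $\sqrt{r/s}\,\phi(r)/\phi(s)$ is at most $Ce^{-c(r-s)/R}$, and Young's inequality gives the bound. Consequently
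$$|S(f)|\le CR\|f\|_*^2.\tag{13}$$

Let $f_0=\chi(r/R)(\phi',\phi/r)$, where the smooth cutoff $\chi$ equals $1$ on $[0,1/4]$ and vanishes beyond $1/2$. By (10) and (12), $\mathcal Lf_0$ is $O(R^{-3})$ and is supported in $R/4\le r\le R/2$. Therefore
$$|Q(f_0)|\le CR^{-2},\qquad |Q(f_0,f)|\le CR^{-1}\|f\|_*,\qquad |S(f_0,f)|\le C\sqrt{\log R}\,\|f\|_* .$$
Also $S(f_0)=\int\chi^2(\phi^2)'\,dr\to1$.

Since $\phi'(1)\to\rho'(1)>0$, any $f$ can be written as $\gamma f_0+f_1$ with $u_1(1)=0$. Lemma 5 and (13) give
$$Q(f)\ge c\|f_1\|_*^2-CR^{-2}|\gamma|^2,\qquad S(f)\ge\tfrac12|\gamma|^2-CR\|f_1\|_*^2.\tag{14}$$
Thus $Q+R^{-3/2}S$ is positive definite for large $R$. By (5), all eigenvalues in the sector $n=1$ are real.

For $n\ge2$, the form $Q_n$ of that sector satisfies
$$Q_n(f)-Q(f)=\int\frac{\frac12(n^2-1)|f|^2-2(n-1)\operatorname{Re}u\bar v}{r^2}\ge\frac{(n-1)^2}2\int\frac{|f|^2}{r^2}.$$
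The last integral is at least $c|\gamma|^2-C\|f_1\|_*^2$, as one sees on $1<r<2$. Adding a small fixed multiple of this bound to (14) gives $Q_n>0$, for large $R$ and all $n\ge2$ at once.

For $n=0$, the form $\langle L_+u,u\rangle+\langle L_-v,v\rangle$ is nonnegative and vanishes only on multiples of $(0,\phi)$. In these sectors too, (5) excludes nonreal eigenvalues. ∎

*Proof of Theorem 2(b).*

*Step 1: a negative direction exists for every $\mu$.* Take $u=\max(\phi',0)$ and $v=m\phi/r$. By (10),
$$Q(f)=-\int g'\phi^3u+\int Wv\,(\phi'-u)<0,$$
because $g'\ge0$ and $\phi'$ is negative somewhere.

With Lemma 5, this shows that $Q$ is nondegenerate for large $\mu$. In the original units, use $v/\phi$ as the variable at large $r$. Then $\mathcal E$ is independent of $\mu$, and $Q$ is an analytic family of forms, Fredholm by (7). The analytic Fredholm theorem shows that $Q$ degenerates only on a bounded discrete set. Outside that set, Lemmas 3 and 4(i) show that stability requires $\nu\ge1$.

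*Step 2: $\nu=0$ for large $\mu$.* Otherwise Lemma 4(ii), Lemma 1(ii) and (D2) produce a non-radiating frequency $\omega\in\Sigma$ for $V=\rho^2$. Let $f$ be its regular, exponentially decaying solution.

If $\omega$ is nonreal or zero, then $Q^\infty(f)=0$. Applying (11) to cutoffs of $f$ shows that $f$ is a multiple of $(U_1,U_2)$. This is impossible, since $U_2$ decays like $1/r$.

Let $\omega$ be real and nonzero, and take $f$ real. Put $L=0$ if $\omega>0$, and $L=\sqrt{m/|\omega|}$ if $\omega<0$. With $\tilde v=-(\operatorname{sgn}\omega)v$, the equations on $r>L$ read
$$(K+2V)u=-|W+\omega|\tilde v,\qquad K\tilde v=-|W+\omega|u .$$
At infinity $v/u\to-2\omega/\kappa^2$, so we may assume that $u,\tilde v>0$ there.

While both are positive, the Wronskians $r(U_1u'-U_1'u)$ and $r(U_2\tilde v'-U_2'\tilde v)$ are strictly increasing. They vanish at infinity, so they are negative. Hence $u/U_1$ and $\tilde v/U_2$ increase as $r$ decreases, and positivity persists down to $L$.

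If $\omega>0$, the first Wronskian stays away from zero as $r\to0$. For a regular solution it tends to zero, a contradiction.

If $\omega<0$, multiply (4) by $f$ and integrate over $r<L$:
$$\frac L2(uu'+vv')(L)=Q^\infty_L(f)+2|\omega|\int_{r<L}uv .$$
Since $W\ge|\omega|$ there, we have $WU_1U_2(u/U_1-v/U_2)^2+2|\omega|uv\ge0$. Identity (11) then gives
$$uu'+vv'\ge\frac{U_1'}{U_1}u^2+\frac{U_2'}{U_2}v^2\qquad\text{at }r=L .$$
This contradicts the negativity of the two Wronskians.

*Step 3: continuation.* By Lemma 4(iii), $\nu=0$ outside a bounded discrete set. Step 1 gives instability at all remaining $\mu$. ∎

## IV. Discussion

For profiles satisfying (G1) and (G2), flat-top multipoles of every order and the unit vortex are stable at large chemical potential exactly when the repulsion grows exponentially. Multiplying the term $(r-r_0)_+^\alpha$ in (1) by $e^{\beta r}$, with any $\beta>0$, therefore gives stable multipoles with any prescribed number of nodes. Their stability holds on an entire half-line of chemical potentials, with no further unstable windows.

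For profile (1) itself, and for every $\alpha>d$, the dipole and the vortices have no interval of stability. The same holds for each higher multipole family on $I_k$. This revises the conclusions of Ref. [5] for the unbounded medium.

It does not conflict with simulations over finite times, because we give no lower bound on the growth rate. Reference [2] observed that the rate for $n=1$ falls rapidly as $\alpha$ increases. A finite computational box also discretizes the sound continuum, which can break a weak instability into windows [17]. This may explain the reported alternation, but we have not proved it.

The results concern spectral stability, and the thresholds in $\mu$ are not explicit. We do not know whether the exceptional sets are empty, or whether $I_k=(0,\infty)$ for $k\ge2$. Vortices with $m\ge2$ for $\beta>0$, and superexponential profiles, are not covered.
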